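\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title[Unit Distances For Every Number of Points]
{The Unit Distance Problem in Large Even Dimensions For Every Number of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest number $u_d(n)$ of unit distances among $n$ points in $\R^d$ has been investigated since the work of Erd\H{o}s in 1946 and 1960. Among the dimensions $d\geq 2$, a formula for all $n$ is available only for $d=4$. For even $d\geq 6$ the value is known when $n$ is sufficiently large in terms of $d$. Here we determine $u_d(n)$ for every $n$ in every even dimension $d\geq 36$. We prove that
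\[
u_d(n)=\binom n2-\sum_{i=0}^{n-1}\Big(\fl{\tfrac id}+2\fl{\tfrac i{2d}}\Big),
\]
except for $n=d+1$ and $n=d+2$, where $u_d(n)$ is larger by one.

The proof uses an exchange argument for bases in a Lorentzian space, and no stability theorem. In all even dimensions and for all $n$, it also gives the exact maximum number of unit distances on the sphere of radius $1/\sqrt2$, and of orthogonal pairs among $n$ distinct lines through the origin.
\end{abstract}

\maketitle

\section{Introduction}

How often a single distance can be repeated in a finite set is one of the basic questions of combinatorial geometry. It is measured by
\[
u_d(n)=\max_{X\subset\R^d,\ |X|=n}\ \#\big\{\{x,y\}\subset X:\ |x-y|=1\big\},
\]
which Erd\H{o}s introduced in \cite{E46} for the plane and in \cite{E60} for higher dimensions. For $d=2,3$ not even the order of growth is known, and Erd\H{o}s's conjecture for the plane was recently disproved, see \cite{Alon}.

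From $d=4$ on, a positive proportion of all pairs can be at unit distance. Lenz observed (see \cite{E60}) that one may distribute the points on $p=\fl{d/2}$ concentric circles of radius $1/\sqrt2$ lying in mutually orthogonal planes. Points on different circles are then at distance one. In \cite{E60} this was shown to be asymptotically optimal, i.e.\ $u_d(n)=\frac{p-1}{2p}n^2+o(n^2)$. For odd $d\geq5$ the error term is of order $n^{4/3}$ \cite{EP}, and its exact value is tied to an unsolved problem on the two-dimensional sphere.

For even $d$ one can ask for the exact value. Erd\H{o}s \cite{E67} found it when $n$ is a sufficiently large multiple of $2d$. Brass \cite{Brass} and van Wamelen \cite{vW} solved the case $d=4$: for $n\geq5$, one has $u_4(n)=\fl{n^2/4}+n$ if $8$ or $10$ divides $n$, and one less otherwise. The closest result to ours is due to Swanepoel \cite{Sw}. He proved that, for $d\geq4$ and $n\geq N(d)$, all extremal sets are of Lenz type. For even $d\geq6$ and large $n$ he deduced a formula \cite[Corollary 2]{Sw} which can be written as
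\begin{equation}\label{eq:formula}
u_d(n)=\binom n2-L(n),\qquad L(n):=\sum_{i=0}^{n-1}\Big(\fl{\frac id}+2\fl{\frac i{2d}}\Big).
\end{equation}
The threshold $N(d)$ comes from the Erd\H{o}s--Simonovits stability theorem and is not specified. The recent exact results on regular simplices in \cite{CDL} also rely on stability and hold for large $n$. Such arguments locate the circles by finding many points on each of them. They do not apply when there are only two or three points per circle.

We remove the restriction on $n$ in all even dimensions $d\geq36$. Theorem \ref{teo:main} shows that \eqref{eq:formula} then holds for every $n$ other than $d+1$ and $d+2$, and it gives these two values as well. In particular, the optimal threshold for \eqref{eq:formula} is $n\geq d+3$. On the sphere of radius $1/\sqrt2$ we obtain \eqref{eq:formula} for all even $d$ and all $n$ (Theorem \ref{teo:sphere}). For arbitrary point sets we do not settle the even dimensions $6\leq d\leq34$, but we reduce them to finitely many cases.

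Our starting point is the matrix $(1-|x-y|^2)_{x,y\in X}$, whose low rank is a standard tool, see e.g.\ \cite{Pol} for its use on almost-equidistant sets. We regard it as a Gram matrix and choose a basis with as few non-unit pairs as possible. Any basis dominates the graph of non-unit pairs, a fact familiar from the theory of star complements \cite{CRS}. The special basis turns out to dominate it twice, and even three times up to a controlled number of exceptions. The idea of counting neighbours in an extremal set and then removing this set is borrowed from graph theory. It appears, for maximum independent sets, in Fajtlowicz's bound on the independence number \cite{Faj} and in the fractional version of Reed's conjecture \cite{MR}. The only external result needed for our theorems is the Caro--Wei inequality \cite{AS}: the independence number of a finite graph is at least $\sum_v 1/(\deg v+1)$.

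Section \ref{sec:prelim} contains the construction and the passage to a Lorentzian space. In Section \ref{sec:double} we prove double domination and apply it to lines and to the sphere. Section \ref{sec:triple} estimates the number of exceptions to triple domination. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:rest} discusses the remaining dimensions.

\section{Unit distances due to orthogonality}\label{sec:prelim}

Throughout, $d\geq 2$ is fixed. It is convenient to count the pairs which are \emph{not} at unit distance. Distinct points $x,y$ are called \emph{adjacent}, or \emph{neighbours}, if $|x-y|\neq1$. We then write $x\sim y$. The number of edges of this graph on a finite set $X$ is denoted by $e(X)$. We set
\[
c_j=j+2\fl{j/2},\qquad\hbox{so that}\qquad L(n)=\sum_{i=0}^{n-1}c_{\fl{i/d}}.
\]
The sequence $c_0,c_1,c_2,\dots$ is $0,1,4,5,8,9,\dots$. We first recall the construction of Lenz and Erd\H{o}s in a suitable order.

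\begin{prop}\label{prop:lenz}
Let $d$ be even, or let $n\leq 3d-1$. Then the sphere of radius $1/\sqrt2$ in $\R^d$ contains a set $X$ of $n$ points with $e(X)=L(n)$.
\end{prop}

\begin{proof}
Let $b_0,\dots,b_{d-1}$ be an orthonormal basis. Let $R$ rotate each plane $\mathrm{span}(b_{2t},b_{2t+1})$ by one radian, and fix $b_{d-1}$ if $d$ is odd. For $i=jd+l<n$ with $0\leq l<d$ put
\[
x_i=\frac{(-1)^j}{\sqrt2}\,R^{\fl{j/2}}b_l .
\]
These points are distinct, and they fill one cross-polytope after another. Two of them are at unit distance exactly when they are orthogonal. Hence $x_i$ has four neighbours in each of the $\fl{j/2}$ earlier cross-polytopes. In its own cross-polytope its only neighbour is $-x_i$, which comes earlier exactly when $j$ is odd. Thus $x_i$ has $c_j$ earlier neighbours.
\end{proof}

Unit distance can be expressed by orthogonality also away from this sphere. On $\R^d\times\R\times\R$ consider the bilinear form
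\[
\ip{(\xi,a,b)}{(\xi',a',b')}=\xi\cdot\xi'+ab'+a'b,
\]
which has signature $(d+1,1)$. From now on we identify a point $x\in\R^d$ with the vector $(\sqrt2\,x,\,1,\,\frac12-|x|^2)$. Sums, spans and linear independence of points refer to these vectors, while $|x-y|$ remains the Euclidean distance. Then
\[
\ip xy=1-|x-y|^2 .
\]
We shall use the following properties.
\begin{itemize}
\item[(P1)] $\ip xx=1$. For distinct points $\ip xy<1$, and $x\sim y$ if and only if $\ip xy\neq0$.
\item[(P2)] Any two or three distinct points are linearly independent.
\item[(P3)] If two nonzero vectors satisfy $\ip vv\leq0$, $\ip{v'}{v'}\leq0$ and $\ip v{v'}=0$, then they are proportional, and $\ip vv=0$.
\end{itemize}
Property (P1) is immediate. In a linear relation between points the coefficients sum to zero, because of the middle coordinate. So a relation between at most three distinct points makes one of them a proper convex combination of two others. This contradicts the strict concavity of the last coordinate and proves (P2). For (P3), choose coordinates $v=(\eta,t)$, $v'=(\eta',t')$ in which the form reads $\eta\cdot\eta'-tt'$. Then $0<|tt'|=|\eta\cdot\eta'|\leq|\eta||\eta'|\leq|tt'|$, and the equality case of the Cauchy--Schwarz inequality gives the assertion.

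\begin{defin}
A finite set $X\subset\R^d$ is \emph{degenerate} if $\mathrm{span}\,X$ contains a nonzero vector orthogonal to all of $X$, and \emph{nondegenerate} otherwise.
\end{defin}

\begin{lem}\label{lem:degenerate}
Suppose that $X$ is degenerate, or lies on a sphere of radius $1/\sqrt2$. Then the form is positive semidefinite on $\mathrm{span}\,X$, with rank at most $d$.
\end{lem}

\begin{proof}
Let $v\in\mathrm{span}\,X$ be nonzero and orthogonal to $X$. The space $v^\perp$ has dimension $d+1$ and contains both $X$ and $v$. So the form has rank at most $d$ on it, and is positive semidefinite there by (P3). On a sphere of radius $1/\sqrt2$ with centre $o$ we have $\ip xy=2(x-o)\cdot(y-o)$, where the right-hand side is computed in $\R^d$.
\end{proof}

\section{Sparse bases vs double domination}\label{sec:double}

Let $V$ be a real vector space with a nondegenerate symmetric bilinear form. Let $Y$ be a finite spanning set of $V$, such that $\ip yy=1$ for all $y\in Y$ and no two elements of $Y$ are proportional. Distinct elements are adjacent if they are not orthogonal, and $e(\cdot)$ again counts edges. A nondegenerate point set is an example, by (P1) and (P2).

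\begin{defin}
A basis $A\subset Y$ of $V$ is \emph{sparse} if $e(A)$ is minimal among all bases contained in $Y$. An element of $A$ is \emph{isolated} if it has no neighbour in $A$, and a \emph{leaf} if it has exactly one.
\end{defin}

Given a basis $A$, we write $z=\sum_{x\in A}z_x\,x$ for $z\in Y$. Then
\begin{equation}\label{eq:one}
\sum_{x\in A}z_x\ip zx=1,\qquad\hbox{and}\qquad z_x=\ip zx\quad\hbox{if $x$ is isolated.}
\end{equation}
For $z\notin A$, let $A[x\to z]$ be the set obtained from $A$ by replacing $x$ with $z$. It is a basis if and only if $z_x\neq0$.

\begin{lem}[Double domination]\label{lem:double}
If $A$ is a sparse basis, then every $z\in Y\setminus A$ has at least two neighbours in $A$.
\end{lem}

\begin{proof}
By \eqref{eq:one}, $z$ has a neighbour $x\in A$. Suppose that it has no other one. Then $z_x\neq0$, so $A[x\to z]$ is a basis, and $z$ is isolated in it. Since $A$ is sparse, $x$ must be isolated in $A$. Hence $z-\ip zx\,x$ is orthogonal to all of $A$ and therefore vanishes. But $z$ and $x$ are not proportional.
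\end{proof}

\subsection{Orthogonal Pairs of Lines}

Put $D(n)=2\sum_{i=0}^{n-1}\fl{i/d}$. Sums over $x\sim y$ below run over unordered adjacent pairs.

\begin{lem}\label{lem:weights}
Let $Y$ be a finite set of pairwise non-proportional unit vectors in a Euclidean space of dimension at most $d$. Let $w_x$, $x\in Y$, be nonnegative integers with sum $n$. Then
\begin{equation}\label{eq:weights}
\sum_{x\in Y} w_x(w_x-1)+\sum_{x\sim y}w_xw_y\geq D(n).
\end{equation}
In particular, $e(Y)\geq D(|Y|)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Discard the vectors of weight zero. Let $A$ be a sparse basis of the span of the others, and let $r=|A|\leq d$. Lower the weight of each element of $A$ by one. The first sum in \eqref{eq:weights} drops by $2\sum_{x\in A}(w_x-1)$. By Lemma \ref{lem:double}, the second one drops by at least $2\sum_{z\notin A}w_z$. So the left-hand side drops by at least $2(n-r)$, whereas
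\[
D(n)-D(n-r)\leq2\sum_{i=n-r}^{n-1}\fl{i/r}=2(n-r).\qedhere
\]
\end{proof}

\begin{teo}\label{teo:lines}
Let $d$ be even and $n\geq1$. The maximum number of orthogonal pairs among $n$ distinct lines through the origin of $\R^d$ is $\binom n2-D(n)$.
\end{teo}

\begin{proof}
The upper bound is Lemma \ref{lem:weights}. With the notation of Proposition \ref{prop:lenz}, let line number $i=jd+l$ be spanned by $R^jb_l$. It is non-orthogonal to exactly $2j$ earlier lines, so the bound is attained.
\end{proof}

\subsection{Semidefinite Configurations}

On a sphere, a line through the centre may carry two points. We derive two estimates in which the number of such lines appears with opposite signs.

\begin{prop}\label{prop:semidefinite}
Let $X\subset\R^d$ have $n$ points. If $X$ is degenerate, or lies on a sphere of radius $1/\sqrt2$, then $e(X)\geq L(n)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:degenerate}, the quotient of $\mathrm{span}\,X$ by the kernel of the form is a Euclidean space of dimension at most $d$. By (P1), the points of $X$ become distinct unit vectors in it. Choose one representative $x$ on each line spanned by one of them, and let $w_x\in\{1,2\}$ be the number of points on this line. Let $S$ and $T$ be the sets of representatives of weight one and two, respectively. Then $n=|S|+2|T|$ and
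\[
e(X)=|T|+\sum_{x\sim y}w_xw_y=|T|+4e(T)+2e(S,T)+e(S),
\]
where $e(S,T)$ counts the edges between $S$ and $T$. Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:first}
e(X)\geq D(n)-|T|.
\end{equation}

Next, split $S$ uniformly at random into parts $S_1,S_2$ of sizes $\fl{|S|/2}$ and $\ce{|S|/2}$. Each pair is separated with probability at least $1/2$. Hence some splitting satisfies $e(S)\geq2e(S_1)+2e(S_2)$. For this splitting, Lemma \ref{lem:weights} with unit weights yields
\begin{equation}\label{eq:second}
e(X)\geq|T|+2e(T\cup S_1)+2e(T\cup S_2)\geq|T|+2D(\fl{n/2})+2D(\ce{n/2}).
\end{equation}
Separating odd and even indices $i$ shows that
\[
D(\fl{n/2})+D(\ce{n/2})=2\sum_{i=0}^{n-1}\fl{\frac i{2d}}.
\]
Therefore the sum of \eqref{eq:first} and \eqref{eq:second} is $2e(X)\geq2L(n)$.
\end{proof}

Together with Proposition \ref{prop:lenz}, this proves the following.

\begin{teo}\label{teo:sphere}
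Let $d$ be even and $n\geq1$. The maximum number of unit distances among $n$ points on a sphere of radius $1/\sqrt2$ in $\R^d$ is $\binom n2-L(n)$.
\end{teo}

\section{Triple domination via basis exchange}\label{sec:triple}

A basis of a nondegenerate set may have $d+2$ elements instead of $d$, and double domination alone cannot make up for this loss. We now use (P2) and (P3) to show that many points have a third neighbour in the basis.

In this section $X\subset\R^d$ is nondegenerate and has at least three points. Fix a determinant on $\mathrm{span}\,X$. Among all sparse bases, let $A\subset X$ be one whose determinant has the largest absolute value. Let $Z$ be the set of points of $X\setminus A$ with exactly two neighbours in $A$. Our aim is the following estimate.

\begin{prop}\label{prop:Z}
We have $|Z|\leq(d+2)(d+1)$. Moreover, if $\Delta\geq4$ and every point has at most $\Delta$ neighbours in $X$, then
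\[
|Z|\leq\frac{11}{32}\,d\Delta+3\Delta-2 .
\]
\end{prop}

We call the two neighbours of $z\in Z$ in $A$ the \emph{ends} of $z$, and denote by $Z_x$ the set of points of $Z$ having the end $x$. An end $x$ of $z$ is \emph{free} if $z_x\neq0$.

\begin{lem}\label{lem:ends}
Let $z\in Z$ have the ends $x,y$.
\begin{itemize}
\item[(i)] At least one end is free. An isolated end is free, and a free end is either isolated or a leaf.
\item[(ii)] At most one end is isolated. We have $|Z_x\cap Z_y|\leq2$, and $Z_x\cap Z_y=\{z\}$ if one end is isolated.
\item[(iii)] If $x$ is a free end and a leaf, then $|z_x|\leq1$, and $z$ is adjacent to all other points of $Z_x$.
\item[(iv)] If $x$ is isolated, then $Z_x$ does not contain three pairwise non-adjacent points.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first two assertions follow from \eqref{eq:one}. If $x$ is free, then $A[x\to z]$ is a basis in which $z$ has exactly one neighbour. As $A$ is sparse, $x$ has at most one neighbour in $A$.

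(ii) The orthogonal complement of $A\setminus\{x,y\}$ in $\mathrm{span}\,X$ has dimension two. By (P2) it contains at most two points. It contains $Z_x\cap Z_y$, and also each of $x,y$ which is isolated.

(iii) The basis $A[x\to z]$ has as many edges as $A$, so it is sparse. Its determinant is $z_x$ times that of $A$, which gives $|z_x|\leq1$. Any other $z'\in Z_x$ has just one neighbour in $A\setminus\{x\}$. Lemma \ref{lem:double} for $A[x\to z]$ thus forces $z'\sim z$.

(iv) Suppose that $z_1,z_2,z_3\in Z_x$ are pairwise non-adjacent. By (ii), their other ends $y_1,y_2,y_3$ are distinct and not isolated. Put $C=A\setminus\{x,y_1\}$. The set $C\cup\{z_2\}$ is linearly independent, because $x$ is a free end of $z_2$. The point $z_1$ is orthogonal to this set and $\ip{z_1}{z_1}=1$, so it does not lie in its span. Hence $A'=C\cup\{z_1,z_2\}$ is a basis, and
\[
e(A')=e(C)+1\leq e(A).
\]
So $A'$ is sparse. But $y_3$ is the only neighbour of $z_3$ in $A'$, contradicting Lemma \ref{lem:double}.
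\end{proof}

Let $P$ be the set of points of $Z$ with only one free end. These points are controlled by the signature of the form.

\begin{lem}\label{lem:P}
Let $z_0\in P$ have the free end $x_0$ and the other end $y_0$. Let $u=x_0$ if $x_0$ is isolated, and let $u$ be the neighbour of $x_0$ in $A$ if $x_0$ is a leaf. Then every point of $P\setminus(Z_u\cup Z_{y_0})$ is adjacent to $z_0$.
\end{lem}

\begin{proof}
First consider any $z\in P$, with free end $x$. By \eqref{eq:one} we have $z_x\ip zx=1$. If $x$ is isolated, this means $z_x^2=1$. If $x$ is a leaf, then $|z_x|\leq1$ by Lemma \ref{lem:ends}(iii). In both cases $|\ip zx|\geq1$, and (P1) gives $\ip zx\leq-1$. Thus $v=x+z$ has middle coordinate $2$ and satisfies
\begin{equation}\label{eq:causal}
\ip vv=2\ip vx=2+2\ip zx\leq0 .
\end{equation}
The same applies to $v_0=x_0+z_0$.

Now suppose that $z\in P\setminus(Z_u\cup Z_{y_0})$ is not adjacent to $z_0$. Let $x$ be its free end and $y$ its other end, so that $x,y\notin\{u,y_0\}$. Note that $z\notin Z_{x_0}$. This holds by assumption if $x_0$ is isolated, and by Lemma \ref{lem:ends}(iii) otherwise. Hence $z$ is orthogonal to $x_0$ and $z_0$. So is $x$, because $x\notin\{x_0,u,y_0\}$. It follows that $\ip v{v_0}=0$. By (P3), and by comparing middle coordinates, $v=v_0$ and $\ip vv=0$. In particular $\ip vx=0$, by \eqref{eq:causal}.

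Since also $y\notin\{x_0,u,y_0\}$, we get $\ip vy=\ip{v_0}y=0$. Therefore $\ip xy=-\ip zy\neq0$. By Lemma \ref{lem:ends}(i), $y$ is then the only neighbour of $x$ in $A$. So both $x$ and $z$ are orthogonal to $A\setminus\{x,y\}$. Altogether $v$ is a nonzero vector of $\mathrm{span}\,X$ which is orthogonal to all of $A$. This is impossible, as $X$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
The first bound follows from Lemma \ref{lem:ends}(ii) and $|A|\leq d+2$.

For the second one, choose a set $U\subset A$ of two elements. If $P\neq\emptyset$, we fix $z_0\in P$ and require that $U$ contains the points $u,y_0$ of Lemma \ref{lem:P}. Let $Z'$ consist of those points of $Z$ whose ends are both free and both outside $U$. At most $2\Delta$ points of $Z$ have an end in $U$. Any further point of $Z\setminus Z'$ belongs to $P$ and is adjacent to $z_0$, which has at most $\Delta-2$ neighbours outside $A$. Hence
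\begin{equation}\label{eq:rest}
|Z\setminus Z'|\leq3\Delta-2 .
\end{equation}

For $z\in Z'$ and an end $x$ of $z$, let $g_x(z)$ be the number of points of $Z'\cap Z_x$ which are equal or adjacent to $z$. Put $\theta_x=\frac12$ if $x$ is isolated, and $\theta_x=1$ otherwise. By Lemma \ref{lem:ends}(i), (iii) and (iv), the graph on $Z'\cap Z_x$ has independence number at most $1/\theta_x$. The Caro--Wei inequality gives
\begin{equation}\label{eq:CW}
\sum_{z\in Z'\cap Z_x}\frac{\theta_x}{g_x(z)}\leq1\qquad\hbox{for all } x\in A\setminus U .
\end{equation}

Let $z\in Z'$ have the ends $x,y$. At most $\Delta-1$ points of $Z$ are equal or adjacent to $z$, so
\[
g_x(z)+g_y(z)\leq\Delta-1+|Z_x\cap Z_y| .
\]
We combine this with Lemma \ref{lem:ends}(ii) and the Cauchy--Schwarz inequality. If one end is isolated, then the other is a leaf, and
\[
\frac{\theta_x}{g_x(z)}+\frac{\theta_y}{g_y(z)}\geq\frac{(1+1/\sqrt2)^2}{\Delta}=\frac{3/2+\sqrt2}{\Delta}>\frac{32}{11\Delta}.
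\]
If both ends are leaves, then $\Delta\geq4$ gives
\[
\frac{\theta_x}{g_x(z)}+\frac{\theta_y}{g_y(z)}\geq\frac4{\Delta+1}\geq\frac{16}{5\Delta}>\frac{32}{11\Delta}.
\]
Summing \eqref{eq:CW} over the at most $d$ elements of $A\setminus U$, we obtain $|Z'|\leq\frac{11}{32}d\Delta$. Together with \eqref{eq:rest}, this is the assertion.
\end{proof}

\section{Optimality of the Lenz construction for large dimension}\label{sec:main}

We can now determine $u_d(n)$.

\begin{teo}[Unit distances for every number of points]\label{teo:main}
Let $d\geq36$. Then
\[
u_d(d+1)=\binom{d+1}2,\qquad u_d(d+2)=\binom{d+2}2-1,
\]
and for all other $n\geq1$,
\[
u_d(n)\leq\binom n2-\sum_{i=0}^{n-1}\Big(\fl{\frac id}+2\fl{\frac i{2d}}\Big).
\]
If $d$ is even, equality holds for all these $n$. If $d$ is odd, it holds for those with $n\leq3d-1$.
\end{teo}

Note that $L(d+1)=1$ and $L(d+2)=2$. Define $L^*(n)=L(n)-1$ for $n\in\{d+1,d+2\}$, and $L^*(n)=L(n)$ otherwise. We call a finite set $X\subset\R^d$ a \emph{counterexample} if $e(X)<L^*(|X|)$.

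\begin{lem}\label{lem:minimal}
Let $d\geq6$, and let $X$ be a counterexample with the smallest possible number $n$ of points. Put $k=2\fl{(n-1)/(2d)}$. Then $X$ is nondegenerate, $k\geq2$, and every point has at most $2k$ neighbours in $X$. Moreover, the set $Z$ of Section \ref{sec:triple} satisfies
\begin{equation}\label{eq:Zlarge}
|Z|\geq k(d-4)-4 .
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:semidefinite}, $X$ is nondegenerate. Since $L^*$ vanishes up to $d+1$, we have $n\geq d+2$. A space of signature $(d+1,1)$ contains no $d+2$ orthonormal vectors. So any $d+2$ points span an edge, and $n\geq d+3$. Let $A$ be the basis of Section \ref{sec:triple}. Lemma \ref{lem:double} gives
\[
e(X)\geq e(A)+2(n-|A|)\geq3,
\]
because either $|A|\leq d+1$, or $|A|=d+2$ and $e(A)\geq1$. As $L(d+3)=3$, it follows that $n\geq d+4$.

Write $n=jd+\rho$ with $1\leq\rho\leq d$, so that $k=2\fl{j/2}$. By minimality, the number of neighbours of any $x\in X$ is
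\[
e(X)-e(X\setminus\{x\})\leq L(n)-1-L(n-1)=c_j-1\leq2k .
\]
The points of $X\setminus A$ do have neighbours. So the even number $k$ is at least $2$.

Enlarge $A$ to a set $A^+\subset X$ of $d+2$ points. At least $3(n-d-2)-|Z|$ edges join $X\setminus A^+$ to $A$. On the other hand $e(X)\leq L(n)-1$, and minimality gives $e(X\setminus A^+)\geq L(n-d-2)-1$. Since the sequence $(c_j)$ is increasing, we get
\[
3(n-d-2)-|Z|\leq L(n)-L(n-d-2)\leq\rho\,c_j+(d+2-\rho)\,c_{j-1}.
\]
If $j=k$, then $c_j=2k$ and $c_{j-1}=2k-3$, so
\[
|Z|\geq3(kd+\rho-d-2)-(d+2)(2k-3)-3\rho=k(d-4).
\]
If $j=k+1$, then $c_j=2k+1$ and $c_{j-1}=2k$, so
\[
|Z|\geq3(kd+\rho-2)-2k(d+2)-\rho=k(d-4)+2\rho-6 .
\]
In both cases \eqref{eq:Zlarge} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Suppose that a counterexample exists, and take a smallest one. By Lemma \ref{lem:minimal} we may apply Proposition \ref{prop:Z} with $\Delta=2k\geq4$. This gives
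\[
k(d-4)-4\leq|Z|\leq\frac{11}{16}\,dk+6k-2,
\qquad\hbox{hence}\qquad
k\Big(\frac{5d}{16}-10\Big)\leq2 .
\]
For $d\geq36$ and $k\geq2$ the left-hand side of the last inequality is at least $5/2$, a contradiction. Therefore $u_d(n)\leq\binom n2-L^*(n)$ for all $n$.

For $n=d+1$ this bound is attained by a regular simplex of side one, and for $n=d+2$ by two such simplices with a common facet. The other cases of equality follow from Proposition \ref{prop:lenz}.
\end{proof}

\section{The Remaining Dimensions}\label{sec:rest}

Some restriction on $d$ is necessary in Theorem \ref{teo:main}. Indeed $u_4(10)=35$ by \cite{Brass,vW}, whereas \eqref{eq:formula} would give $33$. We have not tried to optimise the number $36$, and we know of no counterexample in an even dimension $d\geq6$. For the dimensions in between, our argument gives the following reduction.

\begin{prop}
Let $6\leq d\leq35$. If $e(X)\geq L^*(|X|)$ for all $X\subset\R^d$ with at most $44d$ points, then the same holds for all finite $X\subset\R^d$.
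\end{prop}

\begin{proof}
For a smallest counterexample, \eqref{eq:Zlarge} and the first bound of Proposition \ref{prop:Z} give
\[
k\leq\frac{(d+2)(d+1)+4}{d-4}=d+7+\frac{34}{d-4}<44 .
\]
Hence $\fl{(n-1)/(2d)}\leq21$, i.e.\ $n\leq44d$.
\end{proof}

\begin{oss}[Finitely many exceptions]
By \cite[Corollary 2]{Sw}, in each even dimension $6\leq d\leq34$ formula \eqref{eq:formula} fails for at most finitely many $n$. Combined with Theorem \ref{teo:main}, this shows that \eqref{eq:formula} holds for all but finitely many pairs $(d,n)$ with $d\geq6$ even and $n\geq d+3$. We conjecture that there are no exceptions.
\end{oss}

\end{document}
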